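\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Fundamental groups of Dehn fillings\\ in dimensions five to nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $5\le n\le 9$ every finitely presented group is the
fundamental group of a closed orientable $n$-manifold containing a link
of $(n-2)$-tori with hyperbolic complement. In particular there are
hyperbolic links in simply connected manifolds of these dimensions. A
lower bound for the second Betti number shows that infinitely many
manifolds occur for each group.
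\end{abstract}

Every closed orientable $3$-manifold becomes hyperbolic when a suitable
link is removed from it. In dimension $n>3$ the corresponding operation
is to remove disjoint $(n-2)$-tori, and the inverse operation is Dehn
filling, which compactifies a cusped hyperbolic manifold by adding one
such torus at each cusp.

Most Dehn fillings are aspherical and retain much of the geometry of the
hyperbolic manifold. It is harder to find fillings with small
fundamental group, because only one relation may be imposed at each
cusp, although the cusp group has rank $n-1$. Simply connected fillings
have been known in dimension~$4$ for some time, and Martelli has asked
whether a manifold of some simple kind can contain a hyperbolic link in
any higher dimension.

We show that in dimensions $5$ to $9$ there is no restriction at all on
the fundamental group of a filling. This is Theorem~\ref{thm:main}. The
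construction does not use any computer calculation.

\section{Background}\label{sect:background}

Hyperbolic manifolds are always assumed to be complete and of finite
volume. A \emph{link} in a closed smooth $n$-manifold $N$ is a non-empty
union $L$ of finitely many disjoint smoothly embedded $(n-2)$-tori with
trivial normal bundles. It is called \emph{hyperbolic} if
$N\setminus L$ is diffeomorphic to a hyperbolic manifold
$M=\HH^n/\Gamma$.

Conversely, suppose that all cusp sections of $M$ are tori. Then $M$ is
the interior of a compact manifold bounded by $(n-1)$-tori. Choose a
primitive element, the \emph{meridian}, in the fundamental group of each
boundary torus, and attach a copy of $T^{n-2}\times D^2$ so that
$\partial D^2$ represents the meridian. The closed manifold $N$ so
obtained is a \emph{Dehn filling} of $M$, and the tori
$T^{n-2}\times\{0\}$ form a hyperbolic link in it. If all the meridians
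are long enough then $N$ is aspherical, by a theorem of Fujiwara and
Manning~\cite{FM}.

For $n=3$, Myers~\cite{Myers} showed that every closed orientable
manifold contains a hyperbolic knot. For $n=4$,
Ivan\v si\'c~\cite{Ivansic} found a hyperbolic link of five tori in
$S^4$. Further examples in simply connected $4$-manifolds were given by
Ivan\v si\'c, Ratcliffe and Tschantz~\cite{IRT} and by
Saratchandran~\cite{Saratchandran}. Martelli~\cite{Martelli} described
Ivan\v si\'c's link explicitly and found hyperbolic links in some other
familiar $4$-manifolds. He asks in \cite[Question~5]{Martelli} whether
$S^5$ contains a hyperbolic link and, more generally, whether there is a
hyperbolic link in ``a closed $n$-manifold of some simple kind'' for
some $n\ge5$. We know of no published example in a simply connected
manifold of dimension greater than~$4$.

Theorem~\ref{thm:main} answers the general question positively for
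$5\le n\le9$, if a simple kind is taken to mean simply connected, and it
determines the possible groups $\pi_1(N)$ completely in these
dimensions. We do not decide whether $S^5$ itself contains a hyperbolic
link, and we prove nothing for $n\ge10$.

Several of our tools are standard. We construct manifolds by colouring
the facets of right-angled polyhedra, following Vesnin~\cite{Vesnin}.
For $n\le8$ the polyhedra are those studied in \cite{PV} and \cite{ERT},
and for $n=6,7,8$ our colourings are adapted from those of Italiano,
Martelli and Migliorini~\cite{IMM}. Specifying a filling by choosing a
pair of opposite facets at each ideal vertex is the method used
in~\cite{Martelli} for $n=3,4$, following~\cite{MR}. The idea of
obtaining all finitely presented groups from the finite index subgroups
of a single lattice is that of Panov and Petrunin~\cite{PP}, who did
this for the underlying spaces of compact hyperbolic orbifolds of
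dimensions $3$ and~$4$.

What we add is a choice of opposite facets which makes all the
reflections central, except for five (up to translation) that are held
in reserve. Those five are made to act on the flags of a triangulated
$4$-manifold, and the filling then has the fundamental group of that
$4$-manifold. To reach $n=9$ we use a periodic polyhedron with
infinitely many facets.

The paper is arranged as follows. Section~\ref{sect:polyhedra} describes
the polyhedra and their reflection groups in terms of the lattice $E_8$.
In Section~\ref{sect:markings} we define admissible markings and
construct one in each dimension. Section~\ref{sect:pi1} contains the
proof of Theorem~\ref{thm:main} and, in Subsection~\ref{subsect:b2}, the
bound for the second Betti number.

\section{Right-angled polyhedra}\label{sect:polyhedra}

We use \cite{Vinberg} for the general theory of hyperbolic reflection
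groups and \cite[Chapters~4 and~21]{CS} for facts about $E_8$.

\subsection{The polyhedra}\label{subsect:polyhedra}

Let $e_1,\ldots,e_8$ be the standard basis of $\RR^8$ and
$\one=e_1+\cdots+e_8$. The lattice $E=E_8$ consists of the vectors with
even coordinate sum whose coordinates are all in $\ZZ$ or all in
$\ZZ+\frac12$. Its vectors of squared length~$2$ are the $240$ roots. We
say that $x,y\in E$ are \emph{adjacent} if $|x-y|^2=2$ and
\emph{tangent} if $|x-y|^2=4$.

The covering radius of $E$ is $1$. The points at distance $1$ from $E$,
the deep holes, are exactly the midpoints of tangent pairs. Each deep
hole is at distance $1$ from sixteen points of $E$. These form eight
tangent pairs with that midpoint, and points in different pairs are
adjacent.

In the upper half-space $\HH^9=\RR^8\times\RR_{>0}$, let $P^9$ be the
closed region lying above all the hemispheres of radius $1$ centred at
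points of $E$. Two of the hemispheres are orthogonal if their centres
are adjacent, and otherwise they are disjoint in $\HH^9$. So $P^9$ is a
right-angled polyhedron with facets indexed by $X_9=E$. Its points at
infinity are the deep holes and the point $\infty$.

For $5\le n\le8$, fix $9-n$ mutually adjacent points of $E$ and let
$P^n\subset\HH^n$ be the intersection of the corresponding facets of
$P^9$. It is a right-angled polytope of finite volume. Its facets are
indexed by the set $X_n$ of points of $E$ adjacent to all the $9-n$
fixed points. The sets $X_8$, $X_7$, $X_6$ and $X_5$ are the vertex sets
of the Gosset polytopes $4_{21}$, $3_{21}$, $2_{21}$ and $1_{21}$, with
$240$, $56$, $27$ and $16$ points: see \cite[Section~11.8]{Coxeter}
and~\cite{ERT}.

From now on $5\le n\le9$, and we write $P=P^n$ and $X=X_n$. By an
\emph{ideal vertex} we mean a point at infinity of $P$ other than
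$\infty$. The ideal vertices are the midpoints of the tangent pairs in
$X$. Indeed, a point adjacent to both members of a tangent pair is at
distance $1$ from their midpoint; and at a deep hole at distance $1$
from the $9-n$ fixed points, those points lie in $9-n$ different pairs
and the other $n-1$ pairs lie in $X$. Thus the link of an ideal vertex
is an $(n-1)$-cube, whose pairs of opposite faces are tangent pairs. Two
tangent pairs $\{x,y\}$ and $\{x',y'\}$ belong to the same ideal vertex
if and only if $x+y=x'+y'$.

\subsection{Reflection groups and cusps}\label{subsect:groups}

Let $r_x$ be the reflection in the facet $x\in X$. These reflections
generate the right-angled Coxeter group
\[
W=\langle r_x,\ x\in X \mid r_x^2=1,\ \ (r_xr_y)^2=1
\text{ for $x$, $y$ adjacent}\rangle .
\]
Put $A=0$ if $n\le8$ and $A=4E$ if $n=9$. Then $A$ acts on $P$ by
translations, with $ar_xa^{-1}=r_{x+a}$, and $P/A$ has finite volume.
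Therefore
\[
\Pi=W\rtimes A
\]
is a lattice in the isometry group of $\HH^n$. It is arithmetic. Indeed,
in the hyperboloid model the outward unit normals to the facets $x$ and
$y$ have inner product $1-\frac12|x-y|^2\in\ZZ$, so the normals span an
integral Lorentzian lattice preserved by $\Pi$.

If $v$ is an ideal vertex with tangent pairs $\{x_j,y_j\}$, its
stabiliser in $\Pi$ is
\begin{equation}\label{eq:stabiliser}
W_v=D_1\times\cdots\times D_{n-1},\qquad
D_j=\langle r_{x_j},r_{y_j}\rangle,
\end{equation}
a product of infinite dihedral groups. For $n=9$ the stabiliser of
$\infty$ is $A$. The cusps of $\HH^n/\Pi$ correspond bijectively to the
$A$-orbits of ideal vertices, together with $\infty$ if $n=9$.

\subsection{A sublattice of index sixteen}\label{subsect:sublattice}

The map $J(x_1,x_2,\ldots,x_7,x_8)=(-x_2,x_1,\ldots,-x_8,x_7)$ is an
isometry of $E$ with $J^2=-1$, and $1+J$ doubles squared lengths. Put
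$E'=(1+J)E$. Then $E'$ has index $16$ in $E$ and contains no roots, and
$(1+J)E'=2E\subset E'$.

A vector $z$ lies in $E'$ if and only if $\frac12(1-J)z\in E$. In
particular
\begin{equation}\label{eq:notinE'}
e_1+e_2+e_p+e_q\notin E'\quad\text{if } 3\le p<q\le 8
\text{ and }\{p,q\}\ne\{3,4\},\{5,6\},\{7,8\},
\end{equation}
because in that case $\frac12(1-J)z$ has both integral and non-integral
coordinates.

By a \emph{frame} we mean the set of roots in a non-zero coset of $E'$.

\begin{lemma}\label{lem:frames}
Each of the $15$ frames consists of eight mutually orthogonal roots and
their negatives. A root is adjacent to exactly four members of each
frame that does not contain it.
\end{lemma}

\begin{proof}
If $x$ and $y$ are roots in the same coset then $x+y$ and $x-y$ lie in
$E'$. Neither is a root, so $y=\pm x$ or $x\cdot y=0$. Hence a frame has
at most $16$ members, and equality holds because $240=15\cdot16$. A root
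outside a frame has inner products $0$ or $\pm1$ with the eight
orthogonal roots, and the squares of these inner products add up to~$4$.
\end{proof}

\begin{lemma}\label{lem:basis}
The lattice $E'$ has a basis $B$ consisting of vectors of squared
length~$4$ that are distinct modulo $2E$.
\end{lemma}

\begin{proof}
Consider the eight roots
\[
\tfrac12\one,\qquad e_2+e_3,\qquad e_1+e_q\quad(q=2,3,5,6,7,8).
\]
The last seven generate the lattice $D_7$, of covolume $2$, in the
hyperplane $x_4=0$. So the eight roots generate a lattice of covolume
$1$, which must be $E$. Any two of them are adjacent, except for
$e_2+e_3$ and $e_1+e_q$ with $q\ge5$, whose sum is not in $E'$
by~\eqref{eq:notinE'}. So they are distinct modulo $E'$, and we take $B$
to be their image under $1+J$.
\end{proof}

\section{Markings}\label{sect:markings}

This section contains the combinatorial part of the construction.

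\subsection{Admissible markings}\label{subsect:admissible}

A \emph{marking} of $P$ consists of the following data.
\begin{itemize}
\item Five distinct points $s_0,\ldots,s_4\in X$. The points $s_i+a$,
  for $a\in A$, are called \emph{special}, of \emph{type}~$i$.
\item A partition of the other points of $X$ into finitely many
  non-empty $A$-invariant sets, the \emph{colours}, such that adjacent
  points never have the same colour.
\item An $A$-invariant set of tangent pairs in $X$, the \emph{marked
  pairs}, no two of which have the same sum.
\end{itemize}
So at most one pair is marked at each ideal vertex. We call two points
\emph{joined} if they are adjacent or form a marked pair. The marking is
\emph{admissible} if:
\begin{itemize}
\item[(i)] each colour, with the marked pairs contained in it as edges,
  is a connected graph;
\item[(ii)] any two different colours contain points that are joined,
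  and each special point is joined to some point of each colour;
\item[(iii)] any two of $s_0,\ldots,s_4$ are joined, the pairs
  $\{s_i,s_{i+1}\}$ for $0\le i\le3$ are marked, and $|s_i-s_j-a|>2$ for
  all $i$, $j$ and all non-zero $a\in A$.
\end{itemize}
The pairs $\{s_i+a,s_{i+1}+a\}$, for $0\le i\le 3$ and $a\in A$, will be
called \emph{principal}. We say that a marking is \emph{complete} if
some pair is marked at every ideal vertex.

\begin{proposition}\label{prop:marking}
For $n=5,6,7,8,9$ the polyhedron $P^n$ has a complete admissible marking
with respectively $k=6,9,14,15,16$ colours.
\end{proposition}

The proof occupies Subsections~\ref{subsect:567} and~\ref{subsect:89}.
We make two preliminary remarks.

First, we may disregard completeness. Since $A$ acts freely on the ideal
vertices, we can mark one pair at each vertex not yet used,
$A$-invariantly, and this preserves (i)--(iii).

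Second, for $n=6,7,8$ we shall start from a partition of $X$ into
\emph{blocks}, such that no two points of a block are adjacent and
\begin{equation}\label{eq:blocks}
\text{each point is adjacent to at least two points of every other block.}
\end{equation}
We choose the $s_i$ in five different blocks, and take the colours to be
the blocks with the special points removed. By \eqref{eq:blocks},
condition~(ii) then holds provided that each $s_i$ forms a marked pair
with some point of its own block.

\subsection{Dimensions five, six and seven}\label{subsect:567}

For $n=5$, the set $X$ is congruent to the set of characteristic vectors
of the subsets of $\ZZ/5$ of even size. Two subsets are adjacent or
tangent according as their symmetric difference has size $2$ or $4$. The
sum of a tangent pair has four coordinates equal to $1$, and the
remaining one is $0$ or~$2$.

Put $s_i=\{2i,2i+1\}$. For each $i\in\ZZ/5$ the sets $s_i$ and $s_{i+2}$
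are adjacent, while $s_i$ and $s_{i+1}$ are tangent and their sum has a
$0$ in position $2i+4$. We mark these five tangent pairs. The colours
are $\{\emptyset\}$ and the five pairs
\[
\big\{\,(\ZZ/5)\setminus\{j\},\ \{j,j+2\}\,\big\},\qquad j\in\ZZ/5.
\]
The $j$-th of these is a tangent pair whose sum has a $2$ in position
$j+2$, and we mark it too. The ten sums are distinct, and (i) and (iii)
hold. For (ii), note that $\emptyset$ is adjacent to every set of
size~$2$ and that any two sets of size~$4$ are adjacent. Also $s_i$ is
adjacent to $(\ZZ/5)\setminus\{j\}$ if $j\notin s_i$, and to $\{j,j+2\}$
if $j\in s_i$.

\medskip
For $n=6$ we identify $X$ with the $27$ lines $a_i$, $b_i$, $c_{ij}$ on
a cubic surface, in Schl\"afli's notation. Skew lines are adjacent and
lines that meet are tangent. A tangent pair lies in a unique triangle,
of the form $\{a_i,b_j,c_{ij}\}$ or $\{c_{ij},c_{kl},c_{pq}\}$, and all
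triangles have the same sum. So two tangent pairs have the same sum if
and only if they are completed to a triangle by the same \emph{third
line}.

The blocks are the six triangles $\{a_i,b_{i+1},c_{i,i+1}\}$, with
indices modulo~$6$, together with
\[
\{c_{13},c_{25},c_{46}\},\qquad \{c_{14},c_{26},c_{35}\},\qquad
\{c_{15},c_{24},c_{36}\}.
\]
A line outside a triangle meets exactly one of its sides, so
\eqref{eq:blocks} holds. Take
\[
(s_0,\ldots,s_4)=(a_1,\ b_4,\ a_2,\ b_1,\ c_{15}).
\]
These lie in different blocks. The tangent pairs among them are the four
consecutive pairs and $\{s_4,s_0\}$, and we mark all five. Their third
lines are
\begin{equation}\label{eq:thirdlines}
c_{14},\quad c_{24},\quad c_{12},\quad a_5,\quad b_5,
\end{equation}
which are not special and lie in five different blocks.

Now choose a non-special line in each block, its \emph{centre}, in such
a way that the lines \eqref{eq:thirdlines} are centres. In each block
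mark the two pairs that contain the centre. The third lines of these two
pairs are the two lines of the block other than the centre. So no two
marked pairs have the same third line, and (i)--(iii) hold.

\medskip
For $n=7$, index the coordinates of $\RR^8$ by $\ZZ/7\cup\{*\}$, and
regard this set as the vertex set of a complete graph. Then $X$ is
congruent to the set of vectors $\pm u_f$, where $f=\{p,q\}$ is an edge
and $u_f=e_p+e_q-\frac14\one$. If two different edges $f$, $f'$ meet,
then $u_f$ is adjacent to $u_{f'}$ and tangent to $-u_{f'}$. If they are
disjoint, then $u_f$ is tangent to $u_{f'}$ and adjacent to $-u_{f'}$.

The edges are partitioned into seven perfect matchings
\[
F_t=\big\{\{*,t\}\big\}\cup\big\{\{t-d,t+d\}\mid d=1,2,3\big\},
\qquad t\in\ZZ/7 .
\]
The fourteen blocks are the sets $\{u_f\mid f\in F_t\}$ and their
negatives. An edge outside $F_t$ meets two edges of $F_t$, and every
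edge is disjoint from at least two edges of $F_t$. This
gives~\eqref{eq:blocks}.

Take $s_i=(-1)^iu_{\{*,i\}}$. These lie in different blocks. If $i\ne j$
have the same parity then $s_i$ and $s_j$ are adjacent. If $i$ is even
and $j$ is odd then they are tangent, with sum $e_i-e_j$, and we mark
these six pairs. For each $t$ put $f_t=\{t-1,t+1\}$, and mark also
\[
\{u_{f_t},u_f\}\quad\text{and}\quad\{-u_{f_t},-u_f\},\qquad
f\in F_t\setminus\{f_t\}.
\]
In each block these pairs form a star whose centre is not special, so
(i)--(iii) hold.

It remains to compare the sums. The pairs just marked have sums
$\sum_{p\in I}e_p-\frac12\one$, where $I$ is $f_t\cup f$ or its
complement respectively. These differ from all the $e_i-e_j$. For fixed
$t$, the set $I$ runs once through the six unions of two edges of $F_t$.
Moreover $I$ determines $t$, because either $I$ or its complement does
not contain $*$, and the elements of that set add up to $4t$ in $\ZZ/7$.
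So all the sums are different.

\subsection{Dimensions eight and nine}\label{subsect:89}

For $n=8$ we take $X$ to be the set of roots, so that tangent means
orthogonal. The blocks are the frames, and \eqref{eq:blocks} holds by
Lemma~\ref{lem:frames}. Put
\begin{equation}\label{eq:special8}
(s_0,\ldots,s_4)=(e_1+e_3,\ e_2+e_5,\ e_1+e_4,\ e_2+e_6,\ e_1+e_7).
\end{equation}
For $i\ne j$, the points $s_i$ and $s_j$ are adjacent if $i$ and $j$
have the same parity and tangent otherwise. The six tangent pairs have
different sums, none of them in $E'$ by \eqref{eq:notinE'}. In
particular the $s_i$ lie in different frames. We mark these six pairs.

Let $Y$ be the set of tangent pairs that are contained in a frame. Their
sums lie in $E'$, so they do not conflict with the pairs already marked.
We need to choose from $Y$ a spanning tree for each colour, and one pair
containing each $s_i$, with all the sums different. For this we use the
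matroid intersection theorem of Edmonds~\cite{Edmonds}: if two matroids
on a finite set $Y$ have rank functions $\varrho_1$ and $\varrho_2$,
then the largest size of a common independent set is
\begin{equation}\label{eq:edmonds}
\min_{U\subseteq Y}\big(\varrho_1(Y\setminus U)+\varrho_2(U)\big).
\end{equation}

The first matroid is a direct sum. It has one summand for each colour,
namely the cycle matroid of the graph of tangent pairs in that colour.
It also has one summand for each $s_i$, namely the uniform matroid of
rank $1$ on the $14$ pairs in $Y$ that contain $s_i$. In the second
matroid a set is independent if its members have different sums, so
$\varrho_2(U)$ is the number of sums that occur in $U$. There are seven
pairs at each ideal vertex, and therefore $|U|\le7\varrho_2(U)$.

We claim that at least $7d$ elements must be deleted from a summand of
the first matroid in order to lower its rank by $d\ge1$. This is clear
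for the summands of rank~$1$. The graph of a colour has $m=15$ or $16$
vertices, and it is a complete graph with a matching removed. So a set
of $p$ vertices, with $1\le p\le m/2$, is joined to its complement by at
least $p(m-p-1)\ge m-2$ edges. Hence the graph is connected, and to
break it into $d+1$ components one must delete at least
$\lceil(m-2)(d+1)/2\rceil$ edges. For $m=16$ this exceeds $7d$. For
$m=15$ we have $d\le14$, and the bound is at least $7d$ for $d\le13$ and
is equal to $98=7d$ for $d=14$. This proves the claim.

It follows that
\[
\varrho_1(Y\setminus U)\ge\varrho_1(Y)-\tfrac17|U|
\ge\varrho_1(Y)-\varrho_2(U)
\]
for all $U$. By \eqref{eq:edmonds}, some basis of the first matroid is
independent in the second. We mark its members, and (i)--(iii) hold.

\medskip
For $n=9$ we have $X=E$ and $A=4E\subset E'$. We keep the points
\eqref{eq:special8}, and take the colours to be the sixteen cosets of
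$E'$ with the special points removed. The special points in any one
coset all have the same type, so they are at distance at least
$4\sqrt2>4$ from one another. With $B$ as in Lemma~\ref{lem:basis}, we
mark the $A$-translates of the six tangent pairs $\{s_i,s_j\}$ and all
the pairs
\[
\{x,x+b\},\qquad x\in E,\ b\in B.
\]
The sum $2x+b$ lies in $E'$. It determines $b$ modulo $2E$, and hence
determines $b$ and $x$. The sums $s_i+s_j+2a$ do not lie in $E'$, and
they are distinct because the six vectors $s_i+s_j$ are distinct and of
length~$2$. So we have a marking, and (iii) holds because
$|s_i-s_j|\le2$.

By Lemma~\ref{lem:frames}, each $x\in E$ is adjacent to sixteen points
of every coset other than its own, and at most one of the sixteen is
special. If $x$ is special then it is also joined to the non-special
point $x+b$ of its own coset. This gives~(ii).

For (i), note that each coset is connected by marked pairs, since $B$
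generates $E'$. Suppose that a path of marked pairs in a coset passes
through $x+b$, $x$, $x+b'$ in turn, where $x$ is special and $b\ne b'$
lie in $\pm B$. If $b'\ne-b$ we replace $x$ by $x+b+b'$. If $b'=-b$ we
choose $c\in B$ with $c\ne\pm b$ and replace $x$ by the three points
$x+b+c$, $x+c$, $x-b+c$. The new points differ from $x$ and are within
distance $4$ of it, so they are not special. Thus the coset remains
connected when its special points are removed. This completes the proof
of Proposition~\ref{prop:marking}.

\subsection{The quotient defined by a marking}\label{subsect:quotient}

Fix a marking as in Proposition~\ref{prop:marking}. Let $V=(\ZZ/2)^k$,
with basis indexed by the colours, and for a non-special point $x$ let
$\lambda(x)\in V$ be the basis vector of its colour. Put
\[
C=\langle\rho_0,\ldots,\rho_4\mid\rho_i^2=1,\ \
(\rho_i\rho_j)^2=1\text{ for }|i-j|\ge2\rangle .
\]
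For a tangent pair $\{x,y\}$ that is not principal, put
$\tau_{xy}=r_xr_y$ if $x$ and $y$ have the same colour, and
$\tau_{xy}=(r_xr_y)^2$ otherwise. Let $R$ be the normal subgroup of
$\Pi$ generated by the $\tau_{xy}$ for the marked pairs that are not
principal.

\begin{lemma}\label{lem:quotient}
There is an isomorphism $\Pi/R\to V\times(C*A)$ given by
\[
r_x\mapsto\lambda(x)\ \ (x\text{ not special}),\qquad
r_{s_i+a}\mapsto a\rho_ia^{-1},\qquad a\mapsto a\ \ (a\in A).
\]
Moreover $\tau_{xy}\in R$ for every tangent pair that is not principal,
whether marked or not.
\end{lemma}

\begin{proof}
By (iii), two special points that are adjacent, or tangent but not
principal, are of the form $s_i+a$ and $s_j+a$ with $|i-j|\ge2$. Their
reflections therefore have commuting images. Also $V$ is central and the
colours are $A$-invariant. So the formulae respect the defining
relations of $\Pi$, and they send every $\tau_{xy}$ to the identity.

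We construct the inverse. By (i), the reflections of any one colour all
have the same image in $\Pi/R$. This image commutes with $A$, because
the colour is $A$-invariant. By (ii), it commutes with the images of the
other colours and with the $r_{s_i}$. By (iii), the images of $r_{s_i}$
and $r_{s_j}$ commute if $|i-j|\ge2$. Hence $\lambda(x)\mapsto r_x$,
$\rho_i\mapsto r_{s_i}$, $a\mapsto a$ defines a homomorphism
$V\times(C*A)\to\Pi/R$, and the two maps are inverse to each other on
generators. The last assertion follows, since every $\tau_{xy}$ has
trivial image.
\end{proof}

We denote by $\theta\colon\Pi\to V\times C$ the surjection obtained from
Lemma~\ref{lem:quotient} by sending $A$ to the identity.

\section{The fundamental group and second Betti number}\label{sect:pi1}

\subsection{The fundamental group}\label{subsect:pi1}

We shall use two known results. The first is an application of van
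Kampen's theorem.

\begin{theorem}[{\cite[Proposition~2.2]{IRT}}]\label{thm:vanKampen}
If $N$ is a Dehn filling of $\HH^n/\Gamma$ then
$\pi_1(N)=\Gamma/\Upsilon$, where $\Upsilon$ is the normal subgroup of
$\Gamma$ generated by the meridians.
\end{theorem}

\begin{theorem}[{\cite[Chapters~7, 8 and~12]{Davis}}]\label{thm:Davis}
In a right-angled Coxeter group, every element of finite order is
conjugate to a product of distinct, pairwise commuting standard
generators. The group acts with finite cell stabilisers on a
contractible cube complex. The vertices, edges and squares of this
complex are the left cosets of the subgroups generated respectively by
no standard generators, by one, and by two that commute.
\end{theorem}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $5\le n\le9$ and let $G$ be a finitely presented group. Then there
is a closed connected orientable smooth $n$-manifold $N$ with
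\[
\pi_1(N)\cong G
\]
that contains a hyperbolic link. The complement of the link is a finite
cover of the arithmetic orbifold $\HH^n/\Pi$, which does not depend
on~$G$.
\end{theorem}

\begin{proof}
Choose a closed connected oriented smooth $4$-manifold $Z$ with
$\pi_1(Z)\cong G$, for instance by surgery on a connected sum of copies
of $S^1\times S^3$, and triangulate it smoothly. Let $\Omega$ be the set
of flags $\omega=(\sigma_0\subset\cdots\subset\sigma_4)$, where
$\sigma_i$ is a simplex of dimension $i$. There is exactly one flag
$\omega\rho_i$ that differs from $\omega$ in $\sigma_i$ only. These
operations commute when $|i-j|\ge2$, so they define a right action of
$C$ on $\Omega$, which is transitive because $Z$ is a connected
manifold.

Write $H_\omega<C$ for the stabiliser of $\omega$. Fix a flag
$\omega_0$, and put
\begin{equation}\label{eq:Gamma}
H=H_{\omega_0},\qquad \Gamma=\theta^{-1}(\{0\}\times H).
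\end{equation}
This has index $2^k|\Omega|$ in $\Pi$. By Lemma~\ref{lem:cusps} below,
$M=\HH^n/\Gamma$ is an orientable hyperbolic manifold whose cusp
sections are tori. In view of Theorem~\ref{thm:vanKampen}, it remains to
choose meridians such that $\Gamma/\Upsilon\cong\pi_1(Z)$. This is done
in Proposition~\ref{prop:meridians}.
\end{proof}

We keep the notation of this proof. The group $\Pi$ acts on $\Omega$
through $\theta$, and $\Gamma\backslash\Pi$ is identified with
$V\times\Omega$. If $g\in\Pi$ and $\omega=\omega_0g$ then
$g^{-1}\Gamma g=\Gamma_\omega$, where
$\Gamma_\omega=\theta^{-1}(\{0\}\times H_\omega)$. Let $\ell_i(\omega)$
be the length of the orbit of $\omega$ under $\rho_i\rho_{i+1}$.

\begin{lemma}\label{lem:cusps}
The groups $H$ and $\Gamma$ are torsion free, and $\Gamma$ preserves
orientation. At an ideal vertex $v$, in the notation of
\eqref{eq:stabiliser},
\begin{equation}\label{eq:cuspgroup}
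\Gamma_\omega\cap W_v=\prod_{j=1}^{n-1}(\Gamma_\omega\cap D_j).
\end{equation}
The factor belonging to a tangent pair $\{x,y\}$ is infinite cyclic. It
is generated by $(r_xr_y)^{\ell_i(\omega)}$ if the pair is principal,
with types $i$ and $i+1$, and by $\tau_{xy}$ otherwise. All cusp
sections of $M$ are tori.
\end{lemma}

\begin{proof}
A non-empty product of distinct generators $\rho_i$ changes the
corresponding simplices of every flag, so it lies in no $H_\omega$. By
Theorem~\ref{thm:Davis}, $H$ is torsion free. A non-trivial torsion
element of $\Pi$ lies in $W$, so it is conjugate to the product of the
reflections in a non-empty set of mutually adjacent facets. If some of
these facets are not special then the product has non-zero image in $V$,
because their colours are different. If all are special then their types
are different, by (iii), and the product fixes no flag. In neither case
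does it lie in any $\Gamma_\omega$. So $\Gamma$ is torsion free.

Write an element of $\Gamma$ as a product of reflections $r_x$ and an
element of $A$. The number of non-special reflections is even, because
the image in $V$ is zero. The orientation of $Z$ divides the flags into
two classes, which are exchanged by each $\rho_i$, so the number of
special reflections is even too. Hence $\Gamma$ preserves orientation.

Now suppose that $w=w_1\cdots w_{n-1}\in\Gamma_\omega$, with
$w_j\in D_j$. Facets in different pairs at $v$ are adjacent, so no
colour and no type occurs in two different pairs. From the statement
about colours, each $w_j$ has zero image in $V$. Let $I_j$ be the set of
types in the $j$-th pair. Then $w_j$ can change only the simplices
$\sigma_i$ with $i\in I_j$, and the other factors never change those
simplices. The factors commute, so $\omega w_j$ and $\omega w=\omega$
have the same $\sigma_i$ for $i\in I_j$. Therefore $\omega w_j=\omega$,
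which proves~\eqref{eq:cuspgroup}.

Each factor is a torsion-free subgroup of finite index in
$\langle r_x,r_y\rangle$. So it is generated by the least positive power
of the translation $r_xr_y$ that lies in $\Gamma_\omega$. For a
principal pair the exponent is $\ell_i(\omega)$. For any other pair
$\tau_{xy}\in R\subset\Gamma_\omega$. If, further, $x$ and $y$ do not
have the same colour, then $r_xr_y$ either has non-zero image in $V$ or
fixes no flag, so the exponent is exactly~$2$.

The groups \eqref{eq:cuspgroup} therefore consist of translations. Up to
conjugacy in $\Pi$, the only other cusp group of $\Gamma$ is $A$, when
$n=9$, and that also consists of translations.
\end{proof}

\begin{proposition}\label{prop:meridians}
The meridians of $M$ may be chosen so that
$\Gamma/\Upsilon\cong\pi_1(Z)$. For this choice, $\Upsilon$ is the
subgroup generated by all the parabolic elements of $\Gamma$.
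\end{proposition}

\begin{proof}
Consider first a cusp point $gv$, where $g\in\Pi$ and $v$ is an ideal
vertex. Let $D_v$ be the factor of $W_v$ that belongs to the marked pair
at $v$. We take as meridian a generator of $\Gamma\cap gD_vg^{-1}$. This
group depends only on the point $gv$, because $D_v$ is normal in $W_v$
and the marking is $A$-invariant, and the choice is
$\Gamma$-equivariant. The meridian is primitive
by~\eqref{eq:cuspgroup}.

If $n=9$ we also have to fill the cusps over $\infty$. Since
$A\subset\ker\theta$, they are indexed by
$\Gamma\backslash\Pi/A=V\times\Omega$. For each $\omega$ choose
$c_\omega\in C$ with $\omega_0c_\omega=\omega$. For each $u\in V$ choose
$g_{u,\omega}\in\Pi$ whose image in $V\times(C*A)$ is $(u,c_\omega)$.
The cusp $(u,\omega)$ then has group $g_{u,\omega}Ag_{u,\omega}^{-1}$.
Since $|V|\ge8$, there is a surjective map $u\mapsto a_u$ from $V$ to a
basis of $A$. We take $g_{u,\omega}a_ug_{u,\omega}^{-1}$ as the meridian
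of this cusp.

We now divide $\Gamma$ by the meridians in three stages.

By Lemma~\ref{lem:cusps}, the meridians that come from a marked pair
$\{x,y\}$ that is not principal are, up to inversion, the elements
$g\tau_{xy}g^{-1}$ for all $g\in\Pi$. Together they generate $R$. By
Lemma~\ref{lem:quotient} and \eqref{eq:Gamma}, the quotient $\Gamma/R$
is the inverse image of $H$ under the projection $C*A\to C$. If $n\le8$
it is simply $H$.

If $n=9$, the kernel of $\Gamma/R\to H$ is generated by the groups
$cAc^{-1}$ for $c\in C$. Every $c$ is of the form $hc_\omega$ with
$h\in H$, so this kernel is the normal closure in $\Gamma/R$ of the
groups $c_\omega Ac_\omega^{-1}$. The meridians over $\infty$ have
images $c_\omega a_uc_\omega^{-1}$, and these generate each of those
groups. So for every $n$ the quotient at this stage is $H$.

There remain the meridians that come from principal pairs. All principal
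pairs are marked, so by Lemma~\ref{lem:cusps}
\begin{equation}\label{eq:finalquotient}
\Gamma/\Upsilon\cong H\big/\big\langle\,
c(\rho_i\rho_{i+1})^{\ell_i(\omega_0c)}c^{-1}\ \big|\
c\in C,\ 0\le i\le3\,\big\rangle .
\end{equation}

To identify this group, let $Z'$ be the barycentric subdivision of $Z$,
whose $4$-simplices are the flags. Let $K\subset Z$ be the $2$-skeleton
of the cell decomposition dual to $Z'$, so that $\pi_1(K)=\pi_1(Z)$. The
complex $K$ has vertex set $\Omega$ and edges $\{\omega,\omega\rho_i\}$.
Since the link of a triangle in $Z'$ is a circle, $K$ has one $2$-cell
for each orbit of each group $\langle\rho_i,\rho_j\rangle$ with
$i\ne j$, attached along the cycle formed by that orbit.

Let $K_0\subset K$ consist of the $1$-skeleton and the $2$-cells with
$|i-j|\ge2$, which are squares. As $H$ is torsion free, it acts freely
on the cube complex of $C$ given by Theorem~\ref{thm:Davis}, and $K_0$
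is the $2$-skeleton of the quotient. Hence $\pi_1(K_0)=H$. The remaining
$2$-cells of $K$ are attached along the loops that appear in
\eqref{eq:finalquotient}. Therefore
$\Gamma/\Upsilon\cong\pi_1(K)=\pi_1(Z)$.

Finally, by Lemmas~\ref{lem:quotient} and~\ref{lem:cusps}, each cusp
group over an ideal vertex is generated by elements of $R$ together with
at most one meridian. So it lies in $\Upsilon$. The cusp groups over
$\infty$ were killed at the second stage. Thus $\Upsilon$ contains every
parabolic element of $\Gamma$, and by definition it is generated by
parabolic elements.
\end{proof}

\subsection{The second Betti number}\label{subsect:b2}

The filling retains more of $Z$ than its fundamental group, and this
allows us to distinguish infinitely many examples.

\begin{corollary}\label{cor:b2}
Let $N$ be the filling constructed from $Z$ in
Subsection~\ref{subsect:pi1}. Then
\[
b_2(N)\ge b_2(Z).
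\]
Consequently, for $5\le n\le9$ and every finitely presented group $G$,
the closed orientable $n$-manifolds with fundamental group $G$ that
contain a hyperbolic link fall into infinitely many homotopy types.
\end{corollary}

\begin{proof}
We construct maps $\iota\colon K\to N$ and $f\colon N\to Z$ whose
composite is homotopic to the inclusion of $K$. The inclusion is
surjective on $H_2$, so this gives the inequality.

The manifold $M$ is tiled by copies of $P/A$, indexed by
$(u,\omega)\in V\times\Omega$. Crossing a special facet of type $i$
replaces $\omega$ by $\omega\rho_i$ and leaves $u$ unchanged. Crossing
any other facet leaves $\omega$ unchanged. For $p\in P$, let $t_i(p)$ be
the minimum of $1$ and the distance from $p$ to the union of the special
facets of type $i$. These functions are $A$-invariant. They do not all
vanish at any point, since facets of types $0$ and $1$ are disjoint.

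Send the point $p$ of the tile $(u,\omega)$ to the point of the simplex
$\omega$ of $Z'$ whose barycentric coordinates are proportional to
$(t_0(p),\ldots,t_4(p))$. Here the $i$-th coordinate belongs to the
barycentre of $\sigma_i$. This defines a continuous map
$f\colon M\to Z$.

As $p$ tends to a point at infinity of $P$, the function $t_i$ tends to
$0$ if a facet of type $i$ passes through that point, and to $1$
otherwise. Not all five types occur at one ideal vertex, because a facet
of type $1$ is tangent to facets of types $0$ and $2$ at different
vertices. The flags of the tiles at a given cusp differ only in the
simplices $\sigma_i$ for which $t_i$ tends to $0$. So $f$ has a limit at
each cusp, and it extends to a map $f\colon N\to Z$ that is constant on
each component of the link.

To define $\iota$, choose an interior point $o$ of $P$ and a path in $P$
from $o$ to each facet $s_i$. The copies of $o$ and of these paths in
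the tiles $(0,\omega)$ give a map from the $1$-skeleton of $K$ to $M$.
Consider the $2$-cell belonging to an orbit $O$ of
$\langle\rho_i,\rho_j\rangle$. If $s_i$ and $s_j$ are adjacent, the
image of its boundary encircles a face of codimension~$2$ and bounds a
disc in the union of the tiles $(0,\omega)$, $\omega\in O$. Otherwise
$\{s_i,s_j\}$ is marked. Then the loop can be pushed, inside the same
union, out along the cusp as a meridian, so it bounds a disc lying in
that union together with one point of the link. We extend $\iota$ over
the $2$-cell by this disc.

By construction, $f\circ\iota$ maps the cell of $K$ dual to a simplex of
$Z'$ into the closed star of that simplex, and so does the inclusion.
The closed stars are contractible, and the star belonging to a cell
contains the stars belonging to its faces. So a homotopy between the two
maps can be constructed cell by cell.

For the last assertion, replace $Z$ by its connected sum with
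arbitrarily many copies of $S^2\times S^2$.
\end{proof}

The restriction $n\le9$ enters through the construction of the polyhedra
and through Proposition~\ref{prop:marking}. The rest of the argument
applies without change to any right-angled polytope of finite volume
that has a complete admissible marking.

\end{document}
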